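# Nonlinear stability of gauge symmetry breaking with $S^2$ extra dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the full nonlinear Yang–Mills equations on $M^4\times S^2$ around a monopole background, for an arbitrary compact gauge group. If every root has monopole charge $|k_\alpha|\le 1/2$, we prove that all small, compactly supported perturbations exist for all time and disperse. No symmetry is imposed and the Kaluza–Klein (KK) tower is not truncated. The unbroken group may be non-Abelian. The massive fields decay as $t^{-3/2}$ inside the light cone, and their asymptotic frequencies are exactly the KK masses. Every other monopole background is nonlinearly unstable. In particular, the breaking $\mathrm{SU}(5)\to\mathrm{SU}(3)\times\mathrm{SU}(2)\times\mathrm U(1)$ by the minimal flux is an asymptotically stable vacuum of the classical six-dimensional theory.

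## 1 Introduction

Grand unification [1] requires a mechanism that breaks a simple gauge group to that of the Standard Model. In higher dimensions the gauge field can do this itself, through a background along the compact space [2–4].

Asai, Honda, Ishikawa, Sato and Takanishi [5] analyzed this mechanism for a general gauge group on $M^4\times S^2$, with the background $\langle A_\varphi\rangle=\mu\cdot H\cos\theta$. They found the vector masses $[j(j+1)-k_\alpha^2]/R^2$, where $k_\alpha=g\,\alpha\cdot\mu$, and concluded that the generators commuting with the background remain unbroken. A sequel [6] corrected the scalar spectrum and studied the potential of the tachyonic modes.

The criterion for the absence of tachyons, $|k_\alpha|\le1/2$ for all roots, has long been known [7–11]. The endpoints of tachyon condensation were investigated in Refs. [12, 13], and magnetized vacua on orbifolds in Ref. [14]. These works concern the quadratic action or static configurations.

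A positive mass spectrum does not by itself show that a vacuum survives the nonlinear evolution. In six dimensions the energy is too weak to control the solution, and smooth Yang–Mills fields on flat spacetime can blow up in finite time [15]. There is also a problem at late times. The massive modes are charged under the unbroken group, and they generate a Coulomb field of order $t^{-2}$. If that group is non-Abelian, the self-interaction of this field decays no faster than the linear terms in its equation.

Small-data global existence is known for classes of wave equations on product spaces [16, 17]. It is also known for the Einstein equations on $M^4\times S^1$ [18] and on supersymmetric compactifications with at least nine large space dimensions [19]. For gauge fields with massive charged matter in four dimensions, the closest results are those of Refs. [20, 21], where the gauge group is U(1). We know of no published result of this kind for a Yang–Mills flux compactification.

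In this paper we settle the nonlinear stability, under small compactly supported perturbations, of every monopole background on $S^2$. We use the hyperboloidal method and the integration of Klein–Gordon equations along rays [22, 23]. We combine them with the light-cone estimate of Eardley and Moncrief [24], in the covariant form of Klainerman and Rodnianski [25]. The main new step is to apply that estimate in an inverted conformal frame, where it is uniform in time and where the current of the whole KK tower gives only a linear feedback. The instability proof follows the scheme of Guo and Strauss [26].

Section 2 sets up the theory and states the result, and Section 3 proves it. Section 4 treats SU(3), SU(5) and other extra spaces. Section 5 is a summary. The light-cone estimate is derived in Appendix A.

## 2 Pure Yang–Mills theory on $M^4\times S^2$ spacetime

### 2.1 Background and mass operator

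We use the signature $(-,+,\dots,+)$ and set $R=1$. The indices $M,N$ run over all six directions, $\mu,\nu$ over $M^4$, and $a,c$ over $S^2$. We absorb $-ig$ into the gauge field, so that it takes values in a compact Lie algebra with an invariant inner product. With $\mathcal D_M=\nabla_M+[A_M,\,\cdot\,]$, the field equation is

$$\mathcal D^MF_{MN}=0 .\tag{1}$$

On the northern and southern patches the background is

$$\bar A=-ig\,\mu\cdot H\,(\cos\theta\mp1)\,d\varphi .\tag{2}$$

The transition function acts on $E_\alpha$ by $e^{2ik_\alpha\varphi}$, so the background is smooth when all $2k_\alpha$ are integers [27]. Only adjoint fields occur, and we take a global form of the gauge group in which the transition function closes. Half-integer charges, which were left out in Refs. [5, 6], are therefore allowed.

The unbroken algebra $\mathfrak h$ consists of the covariantly constant adjoint fields on $S^2$. It is spanned by the Cartan generators and the roots with $k_\alpha=0$. Let $\Pi$ be the $L^2(S^2)$ projection onto $\mathfrak h$, defined to be zero on components along $S^2$. We write

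$$A=\bar A+\delta A,\qquad b=\Pi\,\delta A,\qquad w=(1-\Pi)\,\delta A .$$

Thus $b_\mu(x)$ is the four-dimensional massless gauge field, and $w$ contains all other modes.

The mass operator in the background Feynman gauge is

$$(\mathcal M\,\delta A)_\mu=-\bar D^c\bar D_c\,\delta A_\mu,\qquad
(\mathcal M\,\delta A)_a=-\bar D^c\bar D_c\,\delta A_a+\mathrm{Ric}_a{}^{c}\,\delta A_c-2[\delta A^c,\bar F_{ca}] .\tag{3}$$

It is self-adjoint and elliptic on $S^2$, and it commutes with $\Pi$ and with the action of $\mathfrak h$. On a component of charge $k$, its eigenvalues are known to be [6, 7, 11, 27]

$$j(j+1)-k^2,\qquad
\begin{cases} j=|k|,\ |k|+1,\dots & \text{for }\delta A_\mu,\\ j=|k\pm1|,\ |k\pm1|+1,\dots&\text{for the two helicities of }\delta A_a .\end{cases}\tag{4}$$

There are two cases. If

$$|k_\alpha|\le\tfrac12\quad\text{for every root }\alpha,\tag{5}$$

then $\mathcal M\ge1/2$ on the fields $w$. Otherwise the lowest eigenvalue is $-\max_\alpha|k_\alpha|$, attained at $j=|k|-1$.

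### 2.2 Gauge fixing and field equations

Let $D$ be the covariant derivative of $\bar A+b$, and let $f_{\mu\nu}$ be the field strength of $b$. We take the gauge-fixing function

$$\mathcal G=\bar D^M\delta A_M+[b^\mu,w_\mu]=\partial^\mu b_\mu+D^Mw_M .\tag{6}$$

The last two terms lie in the ranges of $\Pi$ and $1-\Pi$, so $\mathcal G=0$ makes both vanish.

The equation $\mathcal D^MF_{MN}+\mathcal D_N\mathcal G=0$ is a semilinear wave system,

$$(\partial^\mu\partial_\mu-\mathcal M)\,\delta A=\delta A*\bar D\delta A+\delta A*\delta A*\delta A ,\tag{7}$$

where $*$ denotes multilinear expressions. Its divergence gives $\mathcal D^N\mathcal D_N\mathcal G=0$. If $\mathcal G=0$ and the Gauss law hold on an initial slice, the normal derivative of $\mathcal G$ also vanishes there. Hence $\mathcal G\equiv0$, and eq. (1) holds.

We use the standard local theory of semilinear wave systems [28]. Smooth compactly supported data on a spacelike slice give a smooth local solution. Its lifetime is bounded below in terms of the $H^4\times H^3$ norm of the data, and higher norms are propagated. The projection $\Pi$ is bounded on Sobolev spaces and local in $x$. It therefore does not affect these statements, or the finite speed of propagation in $x$.

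Expanding eq. (1) around $\bar A+b$ with $D^Mw_M=0$, and projecting, we obtain

$$D^\mu f_{\mu\nu}=J_\nu\equiv-\Pi Q_\nu,\tag{8}$$

$$(D^\mu D_\mu-\mathcal M)w_N+2[w^\mu,f_{\mu N}]=-(1-\Pi)Q_N,\tag{9}$$

$$Q_N=2[w^M,D_Mw_N]-[w^M,D_Nw_M]+[w^M,[w_M,w_N]] ,$$

with $f_{\mu a}=0$. The first term of $Q_N$ equals $2D^M[w_M,w_N]$, and $\Pi$ annihilates divergences on $S^2$. Therefore

$$J_\nu=-2D^\mu\,\Pi[w_\mu,w_\nu]+\Pi[w^M,D_\nu w_M]-\Pi[w^M,[w_M,w_\nu]] .\tag{10}$$

These equations and the condition $D^Mw_M=0$ are covariant under four-dimensional gauge transformations generated by $\mathfrak h$. We may thus replace $\partial^\mu b_\mu=0$ by the radial gauge $x^\mu b_\mu=0$, which we use for the global solution.

### 2.3 Main result

Initial data consist of smooth spatial components $\delta A_I$ and $F_{0I}$, $I=1,\dots,5$. They satisfy the Gauss law and vanish for $|\boldsymbol x|\ge L$. For example, any compactly supported $\delta A_I$ with $F_{0I}=0$ is allowed. Their size is

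$$\varepsilon=\|\delta A_I\|_{H^{n_0}(\mathbb R^3\times S^2)}+\|F_{0I}\|_{H^{n_0-1}(\mathbb R^3\times S^2)},$$

where $n_0$ is a fixed integer specified in Section 3.2. We place the data at $t_0=L+1$, so that the perturbation is supported in $|\boldsymbol x|\le t-1$.

Put $s=\sqrt{t^2-|\boldsymbol x|^2}$. The four-velocity $y=x/s$ lies on the unit hyperboloid $\mathbb H^3$. The *comoving frame* consists of $e_0=\partial_s$ and three orthonormal vectors $e_i$ tangent to the surfaces of constant $s$.

**Theorem.**

**(a)** *Suppose that eq. (5) holds. For every $L$ there are $\varepsilon_0>0$ and $C$ such that all data of size $\varepsilon\le\varepsilon_0$ give a smooth solution of eq. (1) for all $t\ge t_0$. In the inertial frame,*

$$|F_{MN}-\bar F_{MN}|\le C\varepsilon\,t^{-1/4}\quad\text{everywhere}.\tag{11}$$

*For $s\ge t_0$, in the gauge $D^Mw_M=0=x^\mu b_\mu$, the comoving components satisfy*

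$$|f_{\mu\nu}|\le C\varepsilon\,s^{-2+C\varepsilon^2},\tag{12}$$

$$w=s^{-3/2}\Big[\cos\big(s\sqrt{\mathcal M}\big)\,w_1(y)+\sin\big(s\sqrt{\mathcal M}\big)\,w_2(y)\Big]+O(\varepsilon s^{-2}).\tag{13}$$

*The profiles $w_1,w_2$ are $O(\varepsilon)$. The bounds on the profiles and on the remainder hold in $H^4(S^2)$, uniformly in $y$.*

**(b)** *Suppose that eq. (5) fails. There are $\delta>0$ and $C$ with the following property. For every small $\varepsilon$, some data of size $\varepsilon$ with $L=1$ give a solution that is smooth up to a time $t_\varepsilon\le C\log(1/\varepsilon)$ and satisfies*

$$\|F_{0a}(t_\varepsilon)\|_{L^2(\mathbb R^3\times S^2)}\ge\delta .$$

## 3 Nonlinear evolution of Kaluza–Klein modes

We assume eq. (5) until Section 3.6. The symbol $\lesssim$ hides constants independent of $\varepsilon$ and of time.

### 3.1 First-order equations

Put $s=e^\tau$ and $\tau_0=\log t_0$. The Minkowski metric inside the light cone is $s^2(-d\tau^2+g_{\mathbb H})$. It is thus conformal to the cylinder $\mathbb R\times\mathbb H^3$, and the radial gauge reads $b_\tau=0$. From now on, $D$ without an index is the gauge- and Levi-Civita-covariant derivative along $\mathbb H^3$.

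On comoving components of $w$, the derivative along $e_0$ is $D_s$. The derivative along $e_i$ is $s^{-1}(D_i+\Gamma_i)$, where

$$(\Gamma_iw)_0=-w_i,\qquad(\Gamma_iw)_{i'}=-\delta_{ii'}w_0,\qquad(\Gamma_iw)_a=0 .$$

Hence

$$D^\mu D_\mu=-D_s^2-3s^{-1}D_s+s^{-2}(D_i+\Gamma_i)(D^i+\Gamma^i).$$

We introduce

$$u=s^{3/2}w,\qquad p=D_su,\qquad V=(\mathcal M^{1/2}u,\,p),\qquad W=s^{-1}Du,\qquad U=(V,W).$$

These are fields on the cylinder with values in the Hilbert space $H^3(S^2)$. We denote by $|\cdot|$ the norm $\|\mathcal M^{3/2}\cdot\|_{L^2(S^2)}$, with all frame components counted positively. The action of $\mathfrak h$ preserves this norm. The mass gap implies that $|V|$ controls $u$ in $H^4(S^2)$.

From here on, $*$ denotes a bounded $\mathfrak h$-invariant multilinear map with coefficients parallel on $\mathbb H^3$, possibly multiplied by a non-positive power of $s$. We write $\mathcal N$ for any sum of terms $U*U$ and $U*U*U$. Every first derivative $D_Mw_N$ is $s^{-3/2}$ times a bounded linear function of $U$. Since $H^3(S^2)$ is an algebra, $Q_N=s^{-3}\mathcal N$.

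Let $E_i=f_{\tau i}$ and $B_i=\frac12\epsilon_{ii'i''}f_{i'i''}$ be the components of $f$ in the orthonormal frame of the cylinder, and put $|f|^2=|E|^2+|B|^2$. The comoving components of $f$ are $s^{-2}(E,B)$. Equation (9) becomes

$$D_\tau V=s\mathcal AV+\mathcal R,\qquad \mathcal A=\begin{pmatrix}0&\mathcal M^{1/2}\\-\mathcal M^{1/2}&0\end{pmatrix},\tag{14}$$

$$\mathcal R=\Big(0,\ D^iW_i+2\Gamma^iW_i+s^{-1}(1+f)*u+s^{-1/2}\mathcal N\Big).\tag{15}$$

The definition of $W$ gives

$$D_\tau W_i=D_ip-W_i+s^{-1}[E_i,u].$$

Together these equations read

$$D_\tau U=s\mathcal AU+\mathcal S^iD_iU+\mathcal KW+s^{-1}(1+f)*U+s^{-1/2}\mathcal N .\tag{16}$$

Here $\mathcal A$ is skew-adjoint and commutes with $D$, and the $\mathcal S^i$ are symmetric and parallel. The map $\mathcal K$ is parallel, and its norm $\kappa$ is an absolute constant.

By conformal covariance, eq. (8) holds on the cylinder with the current one-form $\mathcal J=s^2J$. Its components in the cylinder frame have the form $\mathcal N$. Thus

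$$D_\tau E_i=-(\operatorname{curl}B)_i-\mathcal J_i,\qquad D_\tau B=\operatorname{curl}E .\tag{17}$$

The current $\mathcal J$ does not decay in $\tau$. However, eq. (10) shows that the non-decaying part of its spatial components is a total time derivative. Indeed, the first term of eq. (10) is the divergence of a two-form with cylinder components $s^{-1}u*u$. The second term, for spatial $\nu$, contributes $s^{-1}u*(Du+\Gamma u)$ to $\mathcal J_i$.

We therefore define

$$P_i=2s^{-1}\Pi[u_0,u_i],\qquad \tilde E=E+P,$$

and obtain

$$D_\tau\tilde E=-\operatorname{curl}B+S_1,\qquad D_\tau B=\operatorname{curl}\tilde E+S_2,\qquad
|S_1|+|S_2|\lesssim s^{-1}|u|\big(|u|+|Du|+|u|^2\big).\tag{18}$$

### 3.2 Energy estimates

Write $\|\phi\|_l=\sum_{l'\le l}\|D^{l'}\phi\|_{L^2(\mathbb H^3)}$, and let $\|\phi\|_\infty$ be the supremum on $\mathbb H^3$. All our fields have compact support at fixed $\tau$. We use

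$$\|\phi\|_\infty\lesssim\|\phi\|_2,\qquad \|\phi\|_l\lesssim\|\phi\|_0^{1-l/n}\|\phi\|_n^{l/n}\quad(l\le n),$$

$$\|D^l\phi*D^{l'}\psi\|_0\lesssim\|\phi\|_\infty\|\psi\|_{l+l'}+\|\psi\|_\infty\|\phi\|_{l+l'} .\tag{19}$$

The constants do not depend on $b$. The first inequality follows from the scalar Sobolev inequalities and Kato's inequality. The other two follow from interpolation inequalities whose proofs use only integration by parts and Hölder's inequality [29, §12]. They hold for any metric connection.

Fix an integer $n\ge16(\kappa+2)$ and put $n_0=n+7$. Define

$$\mathcal E_l=\|U\|_l+\|f\|_l,\qquad \Phi=\|f\|_\infty,\qquad Y(\tau)=\varepsilon+\sup_{\tau_0\le\tau'\le\tau}\mathcal E_0(\tau').$$

The region $t\ge t_0$, $|\boldsymbol x|\le t-1$, $s\le t_0$ is compact. For small $\varepsilon$ the local solution covers it and gives $\mathcal E_n(\tau_0)\lesssim\varepsilon$. We transform this solution to the radial gauge by integrating along rays from $t=t_0$, which preserves its support.

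We now assume that the solution exists on $[\tau_0,\tau_1)$ and satisfies

$$\|U\|_\infty\le\varepsilon^{1/2},\qquad\Phi\le s^{1/n}.\tag{20}$$

Our aim is to improve both bounds.

**High derivatives.** Apply $D^l$, with $l\le n$, to eqs. (16) and (17). We have $[D_\tau,D_i]=\operatorname{ad}E_i$, while $[D_i,D_{i'}]$ is the sum of $\operatorname{ad}f_{ii'}$ and the constant curvature of $\mathbb H^3$. For $\phi=U$ or $\phi=f$, the commutators therefore consist of terms

$$D^{l-1}\phi\qquad\text{and}\qquad D^{l'}f*D^{l-1-l'}\phi .$$

All of them have total order $l-1$. The terms with $\mathcal A$, $\mathcal S^i$ and curl drop out of the $L^2$ identity. Equations (19) and (20) then give

$$\frac{d\mathcal E_n}{d\tau}\le\big(\kappa+C\varepsilon^{1/2}+Cs^{-1/2}\big)\mathcal E_n+Cs^{1/n}\mathcal E_{n-1}.$$

By interpolation and Young's inequality,

$$Cs^{1/n}\mathcal E_{n-1}\le C'(s\,\mathcal E_0)^{1/n}\mathcal E_n^{1-1/n}\le\mathcal E_n+C''sY .$$

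For small $\varepsilon$, Grönwall's inequality yields

$$\mathcal E_n\lesssim s^{\kappa+2}\,Y,\qquad\text{and hence}\qquad\mathcal E_4\lesssim s^{1/4}\,Y .\tag{21}$$

The second bound follows by interpolation. It uses the fact that the exponent $\kappa+2$ does not depend on $n$.

**No derivatives.** Equation (21) gives $\|W\|_0\lesssim s^{-1}\|U\|_1\lesssim s^{-3/4}Y$. The $L^2$ identities for eqs. (16) and (18) therefore imply

$$\frac{d}{d\tau}\|U\|_0\lesssim s^{-1/2}Y,\qquad
\frac{d}{d\tau}\|(\tilde E,B)\|_0\le\|S_1\|_0+\|S_2\|_0\lesssim s^{-3/4}Y .$$

Since $\|P\|_0\lesssim\varepsilon^{1/2}Y$, we obtain

$$Y(\tau)\le C\varepsilon+C\varepsilon^{1/2}Y(\tau)+C\int_{\tau_0}^\tau e^{-\tau'/2}\,Y(\tau')\,d\tau' .$$

Thus $Y\lesssim\varepsilon$, and

$$\mathcal E_0\lesssim\varepsilon,\qquad\mathcal E_4\lesssim\varepsilon s^{1/4},\qquad\mathcal E_n\lesssim\varepsilon s^{\kappa+2},\qquad\|S_1\|_0+\|S_2\|_0\lesssim\varepsilon s^{-3/4}.\tag{22}$$

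### 3.3 Pointwise bounds for the massive modes

Inserting $W=s^{-1}Du$ into eq. (15), and using eqs. (19), (20) and (22), we find

$$\|\mathcal R\|_2\lesssim s^{-1+1/n}\,\mathcal E_4+s^{-1/2}\,\mathcal E_2\lesssim\varepsilon s^{-1/4}.\tag{23}$$

This is integrable in $\tau$. Because $\mathcal A$ is skew-adjoint, eq. (14) gives, at each fixed $y$,

$$\begin{aligned}
\partial_\tau|V|&\le|\mathcal R|,\\
\partial_\tau|DV|&\le|D\mathcal R|+C|E||V|,\\
\partial_\tau|D^2V|&\le|D^2\mathcal R|+C\big(|E||DV|+|DE||V|\big).
\end{aligned}\tag{24}$$

The first line yields $\|V\|_\infty\lesssim\varepsilon$. Also $\|W\|_\infty\lesssim s^{-1}\mathcal E_3\lesssim\varepsilon$. Hence

$$\|U\|_\infty\lesssim\varepsilon ,\tag{25}$$

which improves the first bound in eq. (20).

To integrate the current over light cones, we need a time-independent majorant. Define

$$h(y)=\sum_{l\le2}\Big(|D^lV|(\tau_0,y)+\int_{\tau_0}^{\tau_1}|D^l\mathcal R|\,d\tau\Big)+\int_{\tau_0}^{\tau_1}s^{-1}\big(|E||V|+|E||DV|+|DE||V|\big)\,d\tau .$$

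The last integrand has $L^2$ norm $\lesssim\varepsilon^2s^{-1/2}$ by eq. (22). Together with eq. (23), this gives $\|h\|_{L^2(\mathbb H^3)}\lesssim\varepsilon$.

Put $I(\tau)=\int_{\tau_0}^\tau\Phi\,d\tau'$. Integrating eq. (24), we get

$$|V|\le h,\qquad |DV|\lesssim h\,(1+I),\qquad |W|+|DW|\lesssim s^{-1}\big(|DV|+|D^2V|\big)\lesssim h .$$

For the last bound we moved the decreasing factor $s^{-1}$ inside the time integrals. Since $\mathcal J$ has the form $\mathcal N$, we conclude that

$$|U|\lesssim\min(h,\varepsilon),\qquad|\mathcal J|\lesssim\min(h,\varepsilon)^2,\qquad|D\mathcal J|\lesssim\min(h,\varepsilon)\,h\,(1+I).\tag{26}$$

The gradient of the current may grow, because the color charges rotate in the electric field. Equation (26) shows that this growth is at most linear in $I$.

### 3.4 Pointwise bound for the massless gauge field

In Appendix A we derive from eqs. (18), (22) and (26) the inequality

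$$\Phi(\tau)\le C\varepsilon+C\varepsilon^2\int_{\tau_0}^\tau\Phi\,d\tau'+C\varepsilon\Big(\int_{\tau_0}^\tau\Phi^2\,d\tau'\Big)^{1/2}.\tag{27}$$

Let $\nu=C_1\varepsilon^2$, and let $X$ be the supremum of $s^{-\nu}\Phi$ on a compact subinterval $[\tau_0,\tau]$. Equation (27) gives

$$X\le C\varepsilon+C\Big(\frac1{C_1}+\frac1{\sqrt{2C_1}}\Big)X .$$

For a large fixed $C_1$, the last term is at most $X/2$. Therefore

$$\Phi\lesssim\varepsilon\,s^{C_1\varepsilon^2}.\tag{28}$$

For small $\varepsilon$ this improves the second bound in eq. (20). By continuity, all the above estimates hold as long as the solution exists.

### 3.5 Global existence and late-time behavior

Suppose that the maximal time $\tau_1$ is finite. The support then stays in a compact set, and $\mathcal E_n$ is bounded. In the radial gauge $\partial_\tau b_i=E_i$. An ordinary derivative of $E$ of order $l$ is a polynomial in the covariant derivatives of $E$ of order at most $l$ and the ordinary derivatives of $b$ of order at most $l-1$. By induction, $b$ is bounded in $C^{n-2}$. Hence $(\delta A,\partial_\tau\delta A)$ is bounded in $H^4\times H^3$.

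On a slice close to $\tau_1$, keep these data but choose $\partial_\tau b_\tau$ so that $\partial^\mu b_\mu=0$. The Gauss law and $\mathcal G=0$ hold on this slice. The local theory for eq. (7) gives a smooth solution that extends beyond $\tau_1$. Solving a linear ordinary differential equation in $\tau$ returns it to the gauge $b_\tau=0$.

The two solutions agree where both are defined. Indeed, both solve the semilinear symmetric hyperbolic system formed by eqs. (16), (17) and $\partial_\tau b_i=E_i$, with the same data. This contradicts the maximality of $\tau_1$, so the solution is global.

Equation (12) is eq. (28) written in the comoving frame. Next, eqs. (15), (22), (25) and (28) give $\|\mathcal R\|_\infty\lesssim\varepsilon s^{-1/2}$. In the radial gauge, eq. (14) reads

$$\partial_\tau\big(e^{-s\mathcal A}V\big)=e^{-s\mathcal A}\mathcal R .$$

Since $e^{-s\mathcal A}$ is an isometry, $e^{-s\mathcal A}V$ converges uniformly in $y$, with an error $O(\varepsilon s^{-1/2})$. The first component of this statement is eq. (13).

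Finally,

$$F_{MN}-\bar F_{MN}=f_{MN}+D_Mw_N-D_Nw_M+[w_M,w_N]$$

has comoving components $O(\varepsilon s^{-3/2})$. The boost to the inertial frame multiplies the components of a two-form by at most $Ct/s$. On the support we have $s^2\ge t$, so $t\,s^{-5/2}\le t^{-1/4}$. This gives eq. (11) and completes the proof of part (a).

### 3.6 Backgrounds with tachyonic modes

Suppose that eq. (5) fails. Let $-\lambda^2$, with $\lambda>0$, be the lowest eigenvalue of $\mathcal M$, and let $\eta_a$ be a real eigenform. On a Yang–Mills background, $\bar D^a(\mathcal M\eta)_a=-\bar D^c\bar D_c(\bar D^a\eta_a)$. The operator $-\bar D^c\bar D_c$ is non-negative, so $\bar D^a\eta_a=0$.

Shift the initial time to zero and take

$$\delta A_a=\varepsilon\,\chi(\boldsymbol x)\,\eta_a,\qquad\delta A_\mu=0,\qquad\partial_t\delta A=0 .$$

Here $\chi$ is smooth, supported in the unit ball and has nonzero integral. We normalize it so that the data have size $\varepsilon$. These data satisfy the Gauss law and $\mathcal G=0$.

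The solution of the linear part of eq. (7) is $\varepsilon v\eta_a$, where

$$\hat v(t,\boldsymbol q)=\hat\chi(\boldsymbol q)\cosh\big(t\sqrt{\lambda^2-|\boldsymbol q|^2}\big).$$

Put $\Lambda(t)=e^{\lambda t}(1+t)^{-3/4}$. Laplace's method at $\boldsymbol q=0$ gives

$$\|v\|_{H^4}+\|\partial_tv\|_{H^3}\le C\Lambda(t),\qquad\|\partial_tv\|_{L^2}\ge c\,\Lambda(t)\quad\text{for large }t .$$

By the spectral theorem, the linear propagator has norm at most $Ce^{\lambda t}$ on $H^4\times H^3$. For small fields, the right-hand side of eq. (7) is quadratically small in $H^3$. As long as the solution has norm $O(\varepsilon\Lambda)$ and $\varepsilon\Lambda\le\vartheta$, its difference from the linear solution is therefore at most

$$C\int_0^te^{\lambda(t-t')}\varepsilon^2\Lambda(t')^2\,dt'\le C'\varepsilon^2\Lambda(t)^2 .$$

For a small fixed $\vartheta$, a continuity argument shows that the solution exists and obeys this bound up to the first time $t_\varepsilon$ at which $\varepsilon\Lambda=\vartheta$. This time is $O(\log(1/\varepsilon))$.

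Since $F_{0a}=\partial_t\delta A_a-\bar D_a\delta A_0+[\delta A_0,\delta A_a]$, we get

$$\|F_{0a}(t_\varepsilon)\|_{L^2}\ge c'\vartheta-C\vartheta^2 .$$

The right-hand side is positive for small $\vartheta$ and independent of $\varepsilon$. This proves part (b).

## 4 Application

We normalize the fundamental weights as in Ref. [5], by $\mu^i\cdot\alpha^j=\frac12\delta^{ij}$, and restore the radius $R$. Every symmetry-breaking background whose charges $k_\alpha$ are all integers falls under part (b). Stable breaking requires half-integer charges.

### 4.1 Gauge symmetry breaking of SU(3)

For $g\mu=\mu^1-\mu^2$, the positive roots have charges $\frac12,-\frac12,0$. Part (a) applies, and the vacuum with unbroken $\mathrm{SU}(2)\times\mathrm U(1)$ is asymptotically stable.

Breaking to $\mathrm U(1)\times\mathrm U(1)$ requires $k_{\alpha^1}$, $k_{\alpha^2}$ and their sum to be nonzero. These three numbers cannot all have modulus $\frac12$. Every such background, including $g\mu=\mu^1+\mu^2$, is therefore nonlinearly unstable.

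### 4.2 Gauge symmetry breaking of SU(5) and larger groups

For $g\mu=\mu^2$, a flux of $\mathrm{SU}(5)/\mathbb Z_5$, the unbroken group is locally $\mathrm{SU}(3)\times\mathrm{SU}(2)\times\mathrm U(1)$. The $X$ and $Y$ bosons have $|k|=\frac12$, so part (a) applies. The squared frequencies that can appear in eq. (13) are

$$R^2m^2=\tfrac12,\ \tfrac72,\ \tfrac{17}2,\dots\quad(X,Y\text{ tower}),\qquad R^2m^2=2,\ 6,\ 12,\dots\quad(k=0\text{ tower}).$$

The coupling to the massless gluons does not shift these frequencies.

For a simple group, the nonzero solutions of eq. (5) correspond to the minuscule coweights [8]. The theorem thus gives the complete list of asymptotically stable monopole breaking patterns, up to finite quotients:

| Gauge group | Unbroken group |
|---|---|
| $\mathrm{SU}(N)$ | $\mathrm{SU}(N')\times\mathrm{SU}(N-N')\times\mathrm U(1)$ |
| $\mathrm{SO}(N)$ | $\mathrm{SO}(N-2)\times\mathrm U(1)$ |
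| $\mathrm{SO}(2N)$, $\mathrm{Sp}(N)$ | $\mathrm{SU}(N)\times\mathrm U(1)$ |
| $E_6$ | $\mathrm{SO}(10)\times\mathrm U(1)$ |
| $E_7$ | $E_6\times\mathrm U(1)$ |

There is no such pattern for $G_2$, $F_4$ or $E_8$.

### 4.3 Other extra spaces

Let $K$ be any closed connected Riemannian manifold, and let $\bar A$ be a Yang–Mills connection on it. Define $\mathfrak h$, $\Pi$ and $\mathcal M$ as in Section 2.1.

**Corollary.** *If $\mathcal M$ is positive definite on one-forms of $K$, part (a) holds on $M^4\times K$. If $\mathcal M$ has a negative eigenvalue, part (b) holds.*

The sphere entered the proof only through the sign of $\mathcal M$ and through Sobolev exponents. On functions, $\mathcal M$ is automatically positive on the complement of $\mathfrak h$. It therefore suffices to replace $H^3(S^2)$ by $H^m(K)$ and $H^4\times H^3$ by $H^{m+1}\times H^m$, with $m>(3+\dim K)/2$, and to increase $n$ and $n_0$.

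For a constant flux on $S^2$, the index and nullity of the Yang–Mills Hessian do not depend on the metric [10]. The table above thus also holds for non-round spheres.

## 5 Summary

We have extended the mass-spectrum analysis of gauge symmetry breaking on $M^4\times S^2$ to the nonlinear classical theory. When all $|k_\alpha|\le1/2$, small perturbations disperse, and the solution approaches the symmetry-breaking background. The entire massive tower then oscillates with the KK masses, as in eq. (13). In every other case, arbitrarily small perturbations grow to a fixed size in logarithmic time.

The result is classical, the metric is fixed, and no fermions are included. The data have compact support, so their total four-dimensional charge vanishes, although the local charge density need not. We do not expect the rate $t^{-1/4}$ in eq. (11) to be optimal near the light cone. Extensions to charged data and to chiral matter are not treated here.

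## A Light-cone estimate for the massless gauge field

We prove eq. (27). Fix a point $q=(\tau_q,y_q)$, and use polar coordinates $(r,\omega)$ on $\mathbb H^3$ centered at $y_q$. The volume element is $dv=\sinh^2r\,dr\,d\omega$. The past cone of $q$ is

$$\mathcal C:\quad\tau=\tau_q-r,\qquad0\le r\le r_1=\tau_q-\tau_0 .$$

Let $\hat\ell_\pm=\partial_r\pm\partial_\tau$, and let $\hat e$ stand for the unit angular vectors. The vector $\hat\ell_-$ generates $\mathcal C$. We write $f_{\rm tan}$ for the components $f(\hat\ell_-,\hat e)$, $E_r$ and $B_r$.

### A.1 Energy flux

Equation (18) gives

$$\tfrac12\,\partial_\tau\big(|\tilde E|^2+|B|^2\big)-\operatorname{div}(\tilde E\times B)=\langle\tilde E,S_1\rangle+\langle B,S_2\rangle .$$

Integrate this over the interior of $\mathcal C$. The flux density through $\mathcal C$ is $\frac12|f_{\rm tan}|^2$, with $E$ replaced by $\tilde E$. The initial energy and the integrated right-hand side are $O(\varepsilon^2)$ by eq. (22). Also $|P|\lesssim\varepsilon h$ by eq. (26). Hence, uniformly in $q$,

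$$\int_{\mathcal C}|f_{\rm tan}|^2\,dv\lesssim\varepsilon^2 .\tag{29}$$

### A.2 Representation formula

Define

$$\Omega=e^{\tau_q-\tau},\qquad T=-\Omega\cosh r,\qquad\varrho=\Omega\sinh r .$$

Then

$$-dT^2+d\varrho^2+\varrho^2d\omega^2=\Omega^2(-d\tau^2+g_{\mathbb H}).$$

This is a flat metric, related to the original one by a conformal inversion. In it, $f$ satisfies the Yang–Mills equation with the current $J'=\Omega^{-2}\mathcal J$. The flat null frame is

$$\ell_\pm=\partial_\varrho\pm\partial_T=\Omega^{-1}e^{\pm r}\hat\ell_\pm,\qquad e=\Omega^{-1}\hat e .\tag{30}$$

On $\mathcal C$ we have

$$\Omega=e^r,\qquad\varrho=e^r\sinh r,\qquad d\varrho=e^{2r}dr .\tag{31}$$

Thus, on $\mathcal C$, the flat component $f(\ell_+,e)$ is $O(e^{-r}\Phi)$, and all other null components are $O(e^{-2r}|f_{\rm tan}|)$. At $q$ the flat and cylinder frames agree.

Let $\psi=f_{\mu\nu}$ be a Cartesian component in the new flat metric, and let $\Box$ be the gauge-covariant wave operator of that metric. The Bianchi identity gives

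$$\Box\psi=D_\mu J'_\nu-D_\nu J'_\mu+2[f^{\sigma}{}_\mu,f_{\sigma\nu}] .\tag{32}$$

Let $D_\omega$ and $\Delta_\omega$ be the covariant gradient and Laplacian on the unit sphere of directions $\omega$. In polar coordinates,

$$D_{\ell_-}D_{\ell_+}(\varrho\psi)=\varrho\,\Box\psi-\varrho^{-1}\Delta_\omega\psi+\varrho\,[f_{\varrho T},\psi] .$$

Take a unit vector $\xi_0\in\mathfrak h$ at $q$, and extend it to $\mathcal C$ by $D_{\ell_-}\xi=0$. Pair the last identity with $\xi$, integrate over $\mathcal C$, and integrate by parts in $\omega$. This gives

$$4\pi\langle\psi(q),\xi_0\rangle=\oint_{r=r_1}\langle D_{\ell_+}(\varrho\psi),\xi\rangle\,d\omega-\int_{\mathcal C}\Big(\varrho\,\langle\Box\psi,\xi\rangle-\varrho^{-1}\langle\psi,\zeta\rangle\Big)d\varrho\,d\omega ,\tag{33}$$

where

$$\zeta=\Delta_\omega\xi+\varrho^2[f_{\varrho T},\xi].$$

We estimate its terms in turn.

### A.3 Estimates

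**The term containing $\zeta$.** Put $\beta=f(\ell_-,\varrho e)$, a one-form on the unit sphere. Commuting derivatives gives

$$D_{\ell_-}D_\omega\xi=[\beta,\xi],\qquad D_{\ell_-}\Delta_\omega\xi=[\operatorname{div}_\omega\beta,\xi]+2[\beta,D_\omega\xi],$$

with the angular indices contracted in the last bracket. The $\ell_-$ component of the Yang–Mills equation is

$$\operatorname{div}_\omega\beta+D_{\ell_-}(\varrho^2f_{\varrho T})=-\varrho^2J'(\ell_-).$$

Consequently

$$D_{\ell_-}\zeta=-\varrho^2[J'(\ell_-),\xi]+2[\beta,D_\omega\xi],$$

and both $D_\omega\xi$ and $\zeta$ vanish at the vertex.

Equations (30) and (31) give

$$|\beta|\,d\varrho\lesssim\sinh r\,|f_{\rm tan}|\,dr,\qquad\varrho^2|J'(\ell_-)|\,d\varrho\lesssim\sinh^2r\,|\mathcal J|\,dr .$$

Set $\gamma(r,\omega)=\int_0^r\sinh r'\,|f_{\rm tan}|\,dr'$. Then $|D_\omega\xi|\lesssim\gamma$. The Cauchy–Schwarz inequality and eq. (29) give $\oint\gamma^2d\omega\lesssim\varepsilon^2r$. Using also eq. (26), we get

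$$\oint|\zeta|\,d\omega\lesssim\int_{\mathcal C\cap\{r'\le r\}}|\mathcal J|\,dv+\oint\gamma^2\,d\omega\lesssim\varepsilon^2r .$$

Since $|\psi|\lesssim e^{-r}\Phi$, the contribution to eq. (33) is bounded by a constant times

$$\varepsilon^2\int_0^{r_1}\frac{r}{\sinh r}\,\Phi(\tau_q-r)\,dr\le\varepsilon^2I(\tau_q).\tag{34}$$

**The self-interaction.** Expand the commutator in eq. (32) in the null frame. Two factors $f(\ell_+,e)$ can meet only in the $(\ell_+,\ell_+)$ component, which vanishes by antisymmetry. The commutator is therefore $O(e^{-3r}|f_{\rm tan}|\,\Phi)$.

Since $\varrho\,d\varrho=e^{3r}\sinh r\,dr$, eq. (29) bounds its contribution by a constant times

$$\int_{\mathcal C}\sinh r\,|f_{\rm tan}|\,\Phi\,dr\,d\omega\lesssim\varepsilon\Big(\int_{\tau_0}^{\tau_q}\Phi^2\,d\tau\Big)^{1/2}.\tag{35}$$

**The current.** By eq. (30), the bivector $\partial_\mu\wedge\partial_\nu$ equals $e^{-r}\Theta$ on $\mathcal C$. In a cylinder frame that is parallel along the generators, the components of $\Theta$ and their $r$-derivatives are bounded. With $d_b$ the covariant exterior derivative,

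$$d_bJ'=\Omega^{-2}(d_b\mathcal J+2\,d\tau\wedge\mathcal J).$$

The current term in eq. (33) is thus, up to sign,

$$\int_{\mathcal C}\sinh r\,\big\langle(d_b\mathcal J+2\,d\tau\wedge\mathcal J)(\Theta),\xi\big\rangle\,dr\,d\omega .$$

The only time derivatives here are $D_\tau\mathcal J_i$. Write $D_\tau=D_r-D_{\hat\ell_-}$ and integrate the second part by parts along the generators. No derivative falls on $\xi$, because $D_{\hat\ell_-}\xi=0$. Apart from a boundary term at $r=r_1$, the result is bounded by a constant times

$$\int_{\mathcal C}\Big(\frac{|D\mathcal J|}{\sinh r}+\frac{\cosh r}{\sinh^2r}\,|\mathcal J|\Big)dv .$$

For $r\ge1$ both kernels are bounded, and eq. (26) gives the bound $C\|h\|_{L^2}^2(1+I)$. For $r\le1$ we use $|\mathcal J|\lesssim\varepsilon^2$ and $|D\mathcal J|\lesssim\varepsilon h(1+I)$. There $r^{-2}$ is integrable and $r^{-1}$ is square integrable. The total is at most

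$$C\varepsilon^2\big(1+I(\tau_q)\big).\tag{36}$$

**The initial data.** By eqs. (30) and (31), the two boundary terms at $r=r_1$ are bounded by

$$Ce^{r_1}\oint_{r=r_1}\Psi\,d\omega,\qquad\Psi=\big(|f|+|Df|+|D_\tau f|+|\mathcal J|\big)\big|_{\tau=\tau_0}.$$

The function $\Psi$ is supported in a fixed compact set, and its supremum and Lipschitz constant are $O(\varepsilon)$. For $r_1\le1$ the boundary terms are therefore $O(\varepsilon)$. For $r_1\ge1$, integrating outward in $r$ gives

$$\sinh^2r_1\oint_{r=r_1}\Psi\,d\omega\le\int_{\mathbb H^3}|\partial_r\Psi|\,dv\lesssim\varepsilon ,$$

so they are again $O(\varepsilon)$.

We add this bound to eqs. (34), (35) and (36), and take the supremum over $\xi_0$, $\mu$, $\nu$ and $y_q$. This proves eq. (27).
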